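\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Ex}{\mathsf E}
\newcommand{\Pb}{\mathsf P}
\newcommand{\A}{\mathcal A}
\newcommand{\Hv}{\mathcal H}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\re}{\operatorname{Re}}
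\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Absence of phase transitions for all pair potentials\\[1mm]
of Kondratiev--Kuna--Ohlerich type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a classical gas in $\R^d$ with pair potential $\phi=-\ln(1-f)$, where $f$ is continuous and positive definite, $f(0)\le1$, and $|f|$ has an integrable radially decreasing majorant. Kondratiev, Kuna and Ohlerich proved a coercivity inequality for its Glauber dynamics and predicted that no activity produces a phase transition. This was recently confirmed for potentials that are non-negative and decay exponentially. We prove it for the whole class, including potentials with an attractive part and a barely integrable tail. At every activity and every inverse temperature $\beta\le1$ the tempered Gibbs measure is unique, and the pressure is jointly analytic in activity and temperature. The Glauber dynamics has spectral gap exactly one and satisfies a modified logarithmic Sobolev inequality with the constant of the Poisson process.
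\end{abstract}

\section{Introduction}

In the Glauber dynamics of a continuous gas, particles die at rate one and are born at a rate determined by the activity $z$ and the pair potential $\phi$. Gibbs measures are reversible for this process. Our subject is a class of potentials for which the dynamics can be used to exclude phase transitions at all activities.

For non-negative potentials and small activity, a spectral gap was obtained by L.~Bertini, N.~Cancrini and F.~Cesi \cite{BCC}. Explicit bounds were derived from a coercivity identity by Yu.~Kondratiev and E.~Lytvynov \cite{KL} and by A.-S.~Boudou, P.~Caputo, P.~Dai~Pra and G.~Posta \cite{BCPP}. Entropy decay in this regime is due to P.~Dai~Pra and G.~Posta \cite{DP}.

In \cite{KKO}, Yu.~Kondratiev, T.~Kuna and N.~Ohlerich discovered that if $f=1-e^{-\phi}$ is continuous, regular and positive definite, then the coercivity inequality holds on cylinder functions with constant one, for every $z$. Their class contains potentials with an attractive part, and they predicted that none of its members has a phase transition. In \cite{G+}, A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller proved uniqueness of the Gibbs measure and analyticity of the pressure in $z$ below a spectral threshold, which is infinite when $f$ is positive definite. They assume that $\phi$ is non-negative and decays exponentially. To our knowledge this is the strongest earlier result on the prediction.

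We prove the prediction under the hypotheses of \cite{KKO} alone. For the potential $\beta\phi$, with any $0<\beta\le1$ and any $z>0$, we show the following.
\begin{itemize}
\item There is exactly one tempered Gibbs measure (Theorem~\ref{thunique}).
\item The Glauber generator has spectral gap exactly one, and entropy decays at rate one (Theorem~\ref{thgap}).
\item The partition function has a zero-free neighbourhood independent of the volume, and the pressure is jointly analytic in $(\beta,z)$ (Theorem~\ref{thanalytic}).
\end{itemize}
The main obstacle is attraction. These potentials have no hard core, so a negative part makes the birth rates unbounded. There is then no domination by a Poisson process, and conditioning on part of the configuration can create arbitrarily large local activities.

In Section~\ref{seccoer} we insert a slowly varying weight into the coercivity identity. The error contains the unbounded birth rates, but superstability allows it to be absorbed by the second order term, which is discarded in \cite{KKO}. The outcome is a weighted covariance inequality. The use of weights follows J.-M.~Combes and L.~Thomas \cite{CT}, and the passage to covariances follows B.~Helffer and J.~Sj\"ostrand \cite{HS}. For a Witten Laplacian approach to exponential decay of correlations of Gibbs point processes, see also \cite{Wit}.

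In Section~\ref{secgibbs} we construct random sets, by a rule of Calder\'on--Zygmund type, outside which the conditional activity is bounded. They give uniqueness. The entropy inequality is the one proved by L.~Wu \cite{Wu} for Poisson processes. We obtain it by carrying entropic independence \cite{A+} and negative-field localization \cite{CE} over to the continuum. Z.~Chen and S.~Wang \cite{CW} proved an inequality of this type for discrete ultra-log-concave distributions.

Section~\ref{secpar} treats complex parameters. The principle that mixing excludes zeros goes back to R.~Dobrushin and S.~Shlosman \cite{DS}; recent versions are in \cite{G+,SS}. Here it requires a bounded family of activities that is preserved by a suitable conditioning, and most of the section is spent on constructing one. We end by replacing exponential decay with regularity in the theorem of \cite{G+}, for translation invariant potentials.

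The generator is always the one associated with the Dirichlet form. Its essential self-adjointness on cylinder functions, left open in \cite{KKO}, is neither used nor proved.

\section{States and dynamics}

\subsection{Configuration space}

Let $\Gamma$ be the space of locally finite point configurations in $\R^d$. We write $\ga\pm x$ for adding or removing a point, $\la g,\ga\ra=\sum_{x\in\ga}g(x)$, and $|x|$ for the maximum norm. The \emph{cells} are $Q_j=j+[0,1)^d$, $j\in\Z^d$, and a set $A\subset\Z^d$ is identified with the union of its cells. The restriction of $\ga$ to $A$ is $\ga_A$, its number of points is $N(A)$, and $N_j=N(\{j\})$. Two cells are adjacent if $|j-k|=1$.

\subsection{Potentials}

Except in Remark~\ref{remconv} and Subsection~\ref{secpos}, we make the assumption of \cite{KKO}:
\begin{quote}
$f:\R^d\to\R$ is continuous and positive definite, $f(0)\le1$, and $f$ is \emph{regular}: $|f(x)|\le\varphi(|x|)$ for a bounded positive decreasing $\varphi$ with $\int_0^\infty t^{d-1}\varphi(t)dt<\infty$.
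\end{quote}
We leave out the ideal gas $f=0$. Fix $\beta_0\in(0,1)$, let $\beta\in[\beta_0,1]$, and put
\[
\phi=-\ln(1-f),\qquad w=e^{-\beta\phi},\qquad f_\beta=1-w,\qquad v=f+f^2/4 .
\]
Constants $c,C>0$ depend only on $d,f,\beta_0$, unless further dependence is indicated.

We have $|f|\le 1$ and $|f_\beta|\le|f|$. As noted in \cite{KKO}, $f_\beta=1-(1-f)^\beta$ is a convex combination of powers of $f$, and so is positive definite. Moreover
\begin{equation}\label{wlow}
c\min(1,|x|^2)\le w(x)\le2,\qquad \phi\ge v\ge f .
\end{equation}
For the first bound, $1-f(x)$ is at least a constant times $\int(1-\cos k\cdot x)\hat f(k)dk$, and $\hat f\ge0$ is bounded away from zero on some ball. The others are elementary. In particular the energy $U(\ga)=\sum_{\{x,y\}\subset\ga}\phi(x-y)$ of $n$ points is at least $-n/2$.

The function $v$ is positive definite and $\hat v(0)>0$. Hence there is a Fej\'er kernel $g\ge0$, strictly positive on $[-1,1]^d$, with $\hat g\le\hat v$. For every finite positive measure $\nu$ this gives
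\begin{equation}\label{ss}
\iint v(x-y)\nu(dx)\nu(dy)\ge\iint g(x-y)\nu(dx)\nu(dy)\ge c\sum_j\nu(Q_j)^2 .
\end{equation}
Thus $\phi$ is superstable.

We replace $\varphi$ by the more regular majorant
\[
\psi(t)=C\sup_{0\le s\le t}\varphi(s)\Big(\frac{1+s}{1+t}\Big)^{d+1},\qquad \psi(x):=\psi(|x|).
\]
It is decreasing and $(1+t)^{d+1}\psi(t)$ is increasing. Consequently $\psi(t)\le a^{d+1}\psi(at)$ for $a\ge1$, and $\psi(x)\psi(y)\le C\psi(x+y)$. It is integrable on $\R^d$, by Fubini's theorem and the bound $\varphi(s)(1+s)^{d+1}\le\varphi(0)+(d+1)\int_0^s\varphi(u)(1+u)^ddu$. By \eqref{wlow}, $\phi$ has at most a logarithmic singularity. We may therefore choose the constant in $\psi$ so that
\begin{equation}\label{major}
|f(x-y)|\le\psi(j-k),\qquad \|\phi(\cdot-y)\|_{L^2(Q_j)}\le\psi(j-k)\qquad(x\in Q_j,\ y\in Q_k).
\end{equation}

\subsection{Gibbs measures}

An \emph{activity function} is a bounded measurable $\lambda\ge0$ with bounded support. Let $\Pi_\lambda=\sum_n\frac1{n!}(\lambda\,dx)^{\otimes n}$, regarded as a measure on finite configurations, and set
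\[
Z(\beta,\lambda)=\int e^{-\beta U}d\Pi_\lambda,\qquad
\mu_\lambda=\frac{e^{-\beta U}\Pi_\lambda}{Z(\beta,\lambda)},\qquad
r_\lambda(x,\ga)=\lambda(x)\prod_{y\in\ga}w(x-y).
\]
The same series defines $Z$ for complex $\lambda$ and $\re\beta>0$. Expectation under $\mu_\lambda$ is denoted by $\Ex_\lambda$. By stability the particle number has all exponential moments, which justifies the finite volume calculations below. We have
\begin{equation}\label{gnz}
\Ex_\lambda\sum_{x\in\ga}F(x,\ga-x)=\Ex_\lambda\int r_\lambda(x,\ga)F(x,\ga)\,dx .
\end{equation}
With the density $\rho_\lambda(x)=\Ex_\lambda r_\lambda(x,\cdot)$ and $\lambda^x=\lambda\,w(x-\cdot)$,
\begin{equation}\label{palm}
r_\lambda(x,\ga)\mu_\lambda(d\ga)=\rho_\lambda(x)\mu_{\lambda^x}(d\ga).
\end{equation}

A \emph{tempered Gibbs measure} at activity $z$ is a probability measure on $\Gamma$ under which $\sup_{n\ge1}n^{-d}\sum_{|j|\le n}N_j^2<\infty$ almost surely and \eqref{gnz} holds with $\lambda\equiv z$. The second condition is equivalent \cite{NZ} to the following: for every $T\subset\Z^d$ with finite complement, the conditional law of $\ga_{T^c}$ given $\ga_T$ is $\mu_{\lambda^T}$, where
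\begin{equation}\label{dlr}
\lambda^T=\lambda\one_{T^c}\prod_{y\in\ga_T}w(\cdot-y).
\end{equation}
For the measures $\mu_\lambda$ this holds for every $T$. By Ruelle's theorem \cite{Ru70}, superstable regular potentials have tempered Gibbs measures, and the correlation functions of each satisfy $\rho^{(n)}\le\xi^n$ for some $\xi<\infty$.

\subsection{Glauber dynamics}

Put $D_xF(\ga)=F(\ga+x)-F(\ga)$. For a weight $\theta\ge0$ define
\[
\E^\theta_\lambda(F,G)=\Ex_\lambda\int\theta(x)r_\lambda(x,\ga)D_xF\,D_xG\,dx,\qquad
\E_\lambda^\theta(F)=\E_\lambda^\theta(F,\bar F),
\]
and omit $\theta$ if it equals one. On the square integrable functions of finite energy, $\E_\lambda$ is a Dirichlet form, and only constants have zero energy. By \eqref{gnz}, every bounded $F$ lies in the domain of its generator, and
\[
L_\lambda F(\ga)=\int r_\lambda(x,\ga)D_xF(\ga)\,dx-\sum_{x\in\ga}D_xF(\ga-x).
\]
For a tempered Gibbs measure, $\E$ is given by the same formula with $\lambda\equiv z$. As in \cite{KL,KKO}, $L$ is the generator of its closure from the bounded continuous cylinder functions.

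\section{Weighted coercivity for Glauber dynamics}\label{seccoer}

\subsection{Weights}

For $\ell\ge1$ let $\chi_\ell(x)=\psi(\ell+|x|)^{1/2}$. For fixed $\ell$ the function $\chi_\ell^2$ is comparable to $\psi$. Set
\[
k_\ell(i,j)=\sup_{x\in Q_i,\ y\in Q_j,\ x\ne y}\ \frac{\psi(x-y)}{\min(1,|x-y|^2)}\Big(1-\frac{\chi_\ell(y)}{\chi_\ell(x)}\Big)^2,\qquad
\eta_\ell=\sup_i\sum_jk_\ell(i,j).
\]

\begin{lem}\label{lemweight}
$\eta_\ell\to0$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
The Lipschitz constant of $\ln\chi_\ell$ is at most $C/\ell$. For fixed $n$, the terms with $|i-j|\le n$ therefore contribute $O(\ell^{-2})$. For the other terms we use
\[
\psi(x-y)\,\chi_\ell^2(y)/\chi_\ell^2(x)\le C\big(\psi(x-y)+\chi^2_\ell(y)\big).
\]
Indeed, if $\ell+|y|\ge(\ell+|x|)/2$, the ratio is bounded. Otherwise $|x-y|\ge(\ell+|x|)/2$, and $\psi(x-y)\le C\chi_\ell^2(x)$. These terms thus contribute at most $C\sum_{|j|>n}\psi(j)+C\sum_j\psi(\ell+|j|)$. Let $\ell\to\infty$ and then $n\to\infty$.
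\end{proof}

\subsection{Consequences of superstability}

The second part of the next lemma takes the place of a bound on the birth rates.

\begin{lem}\label{lemform}
{\rm(a)} If $\lambda\le e^{b_j}$ on $Q_j$, where $b_j\ge1$, then $\Ex_\lambda N_i\le C\big(\sum_j\psi(i-j)b_j^2\big)^{1/2}$.

{\rm(b)} If $\lambda\le M$, then for all bounded real $F$ and all $i$,
\[
\Ex_\lambda\Big[F^2\int_{Q_i}r_\lambda(y,\cdot)\,dy\Big]\le C_M\big(\E_\lambda(F)+\Ex_\lambda F^2\big).
\]
\end{lem}

\begin{proof}
We may take $i=0$. Let $V=\sum_j\psi(j)N_j^2$ and $v_\ga(x)=\beta\sum_{y\in\ga}v(x-y)$, so that $r_\lambda(x,\ga)\le\lambda(x)e^{-v_\ga(x)}$. By \eqref{ss} and $2N_jN_k\le N_j^2+N_k^2$,
\begin{align*}
\sum_{x,y\in\ga}\chi_\ell^2(x)v(x-y)
&=\sum_{x,y\in\ga}\Big[\chi_\ell(x)\chi_\ell(y)+\tfrac12(\chi_\ell(x)-\chi_\ell(y))^2\Big]v(x-y)\\
&\ge(c-C\eta_\ell)\sum_j\chi_\ell^2(j)N_j^2 .
\end{align*}
Fix $\ell$ such that the coefficient is positive and write $\omega=\chi_\ell^2$. Removing the diagonal, which is linear in the $N_j$, we get
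\begin{equation}\label{locss}
\sum_{x\in\ga}\omega(x)v_{\ga-x}(x)\ge cV(\ga)-C .
\end{equation}

(a) Put $b(x)=b_j$ on $Q_j$. Since $t_+e^{-t}\le1$, formula \eqref{gnz} gives
\[
\Ex_\lambda\sum_{x\in\ga}\omega(x)\big(v_{\ga-x}(x)-b(x)\big)_+\le\int\omega .
\]
Hence $c\,\Ex_\lambda V\le C+C(\sum_j\psi(j)b_j^2)^{1/2}(\Ex_\lambda V)^{1/2}$, and (a) follows.

(b) Define $a(x,\ga)=\omega(x)\,v_\ga(x)_+\,(1+V(\ga+x))^{-1/2}$. This function is bounded, because
\[
\psi(x)v_\ga(x)^2\le C\sum_j\psi(x)\psi(x-j)N_j^2\le CV(\ga).
\]
Also $\int a\,r_\lambda\,dx\le M\int\omega$, and $\sum_{x\in\ga}a(x,\ga-x)\ge cN_0-C$ by \eqref{locss}. Thus \eqref{gnz} yields
\[
\Ex_\lambda[(cN_0-C)F^2]\le\Ex_\lambda\int a\,r_\lambda\,F(\ga+x)^2dx\le C\E_\lambda(F)+CM\,\Ex_\lambda F^2 .
\]
Since $F(\ga)^2\le2(D_yF)^2+2F(\ga+y)^2$, the left side of (b) is at most $2\E_\lambda(F)+2\Ex_\lambda[N_0F^2]$.
\end{proof}

\subsection{Coercivity identity and covariances}

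Let $F$ be bounded and real. From $r_\lambda(y,\ga+x)=w(x-y)r_\lambda(y,\ga)$ one computes
\[
-D_xL_\lambda F=(1-L_{\lambda^x})D_xF+\int f_\beta(x-y)r_\lambda(y,\cdot)D_yF\,dy .
\]
Write
\[
p_x=r_\lambda(x,\cdot)D_xF,\qquad
\sigma(x)=\rho_\lambda(x)\big[\Ex_{\lambda^x}(D_xF)^2+\E_{\lambda^x}(D_xF)\big].
\]
Multiplying by $\theta(x)p_x$ and using \eqref{palm}, we obtain for bounded $\theta$
\begin{equation}\label{coer}
\E^\theta_\lambda(F,-L_\lambda F)=\int\theta\sigma\,dx+\Ex_\lambda\iint\theta(x)f_\beta(x-y)p_xp_y\,dx\,dy .
\end{equation}
Note that $\int\theta\sigma\ge\E_\lambda^\theta(F)$. For $\theta=1$ this is the identity of \cite{KL,BCPP,KKO}, and \eqref{poin} below is the finite volume form of the result of \cite{KKO}. The new estimate is \eqref{cov}. Covariances of complex functions are bilinear.

\begin{prop}\label{propcov}
For every activity function $\lambda$ and every $F\in L^2(\mu_\lambda)$,
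\begin{equation}\label{poin}
\Var_\lambda F\le\E_\lambda(F).
\end{equation}
If $\lambda\le M$, then for all $j\in\Z^d$ and $F,G\in L^2(\mu_\lambda)$,
\begin{equation}\label{cov}
|\Cov_\lambda(F,G)|^2\le C_M\,\E_\lambda^{\psi(\cdot-j)}(F)\,\E_\lambda^{1/\psi(\cdot-j)}(G).
\end{equation}
\end{prop}

\begin{proof}
By truncation and translation we may assume that $F,G$ are bounded and real and that $j=0$. Take $\theta=\chi_\ell^2$ in \eqref{coer}. By symmetry, $\theta(x)$ in the double integral may be replaced by $\chi_\ell(x)\chi_\ell(y)+\frac12(\chi_\ell(x)-\chi_\ell(y))^2$. The first part gives a non-negative contribution, as $f_\beta$ is positive definite. Using $2|D_xF\,D_yF|\le(D_xF)^2+(D_yF)^2$ and then \eqref{wlow} and \eqref{palm}, we bound the modulus of the second by
\begin{align*}
&\frac12\,\Ex_\lambda\iint(\chi_\ell(x)-\chi_\ell(y))^2|f(x-y)|\,r_\lambda(x,\cdot)r_\lambda(y,\cdot)(D_xF)^2dx\,dy\\
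&\qquad\le C\sum_{i,j}k_\ell(i,j)\int_{Q_i}\theta(x)\rho_\lambda(x)\,
\Ex_{\lambda^x}\Big[(D_xF)^2\int_{Q_j}r_{\lambda^x}(y,\cdot)dy\Big]dx .
\end{align*}
By Lemma~\ref{lemform}(b) for $\lambda^x\le2M$, this is at most $C_M\eta_\ell\int\theta\sigma$. Choose $\ell=\ell(M)$ with $C_M\eta_\ell\le\frac12$. Then
\[
\E_\lambda^\theta(F,-L_\lambda F)\ge\tfrac12\E_\lambda^\theta(F).
\]
The functions $F_t=e^{tL_\lambda}F$ are bounded. In the form norm they are continuous for $t\ge0$ and differentiable for $t>0$. It follows that $\E_\lambda^\theta(F_t)\le e^{-t}\E_\lambda^\theta(F)$. Now \eqref{cov} follows from
\[
\Cov_\lambda(F,G)=\int_0^\infty\E_\lambda(F_t,G)\,dt
\]
and the Cauchy--Schwarz inequality. For $\theta=1$ there is no error term, so $\E_\lambda(F_t)\le e^{-2t}\E_\lambda(F)$, which gives \eqref{poin}.
\end{proof}

\begin{cor}\label{corlap}
For bounded real $g$,
\begin{equation}\label{lap}
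\Ex_\lambda e^{\la g,\ga\ra}\le\exp\int(e^g-1)\rho_\lambda\,dx .
\end{equation}
If $\lambda\le M$, each moment of $N_j$ and of $\prod_{y\in\ga}w(x-y)$ is bounded uniformly in $\lambda,j,x$. In particular $\rho_\lambda\le C_M\lambda$, and the second correlation function is at most $C_M$.
\end{cor}

\begin{proof}
Let $\lambda_u=\lambda(1+u(e^g-1))$ and $g_u=\partial_u\ln\lambda_u$, $0\le u\le1$. By \eqref{poin},
\[
\partial_u^2\ln Z(\beta,\lambda_u)=\Var_{\lambda_u}\la g_u,\ga\ra-\Ex_{\lambda_u}\la g_u^2,\ga\ra\le0 .
\]
Comparison with the tangent at $u=0$ gives \eqref{lap}. The rest follows from Lemma~\ref{lemform}(a), $w\le e^{|f|}$ and \eqref{major}.
\end{proof}

To compare two activity functions $\lambda,\lambda'\le M$ we use the path $\sqrt{\lambda_u}=(1-u)\sqrt\lambda+u\sqrt{\lambda'}$. For $0<u<1$ the function $g_u=\partial_u\ln\lambda_u$, taken to be zero where $\lambda_u=0$, is bounded, and
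\begin{equation}\label{path}
\partial_u\Ex_{\lambda_u}G=\Cov_{\lambda_u}(\la g_u,\ga\ra,G),\qquad g_u^2\lambda_u=4(\sqrt\lambda-\sqrt{\lambda'})^2 .
\end{equation}
If $G$ is bounded and depends on finitely many cells, or if $G=N_0$, then \eqref{cov} gives
\begin{equation}\label{cont}
|\Ex_\lambda G-\Ex_{\lambda'}G|^2\le C_{M,G}\int\psi\,(\sqrt\lambda-\sqrt{\lambda'})^2dx .
\end{equation}

\section{Uniqueness and spectral gap for Gibbs measures}\label{secgibbs}

\subsection{Stopping sets}

For a fixed set $T$, the activity $\lambda^T$ has no deterministic bound, so \eqref{cont} does not apply directly. We let $T$ grow around crowded regions. A random $T\subset\Z^d$ with countably many values is a \emph{stopping set} if each event $\{T=A\}$ depends only on $\ga_A$. Summing over $A$ shows that \eqref{dlr} also describes the conditional law given $(T,\ga_T)$.

Fix thresholds $t_j>0$ and write $t(A)=\sum_{j\in A}t_j$. For a cube $P\subset\Z^d$, let $P^*$ be the concentric cube of three times the side. Dyadic cubes are the sets $2^nk+\{0,\dots,2^n-1\}^d$, $n\ge0$, $k\in\Z^d$. Call a dyadic cube \emph{heavy} if $N(P)>t(P)$. Let $\Hv$ be the union of the $P^*$ over all heavy $P$. Let $\Hv_j$ be its connected component containing $j$, empty if $j\notin\Hv$, and put
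\[
\Xi_j=1+|\Hv_j|+N(\Hv_j).
\]
Let $B\subset O$, where $O$ is a cube or $\Z^d$ and $O\setminus B$ is finite. Define $\cl(B,O)$ as the smallest $T$ with $B\subset T\subset O$ such that, for all dyadic $P$,
\begin{equation}\label{closed}
N(P\cap T)>t(P)\quad\Longrightarrow\quad P^*\cap O\subset T .
\end{equation}
It exists because \eqref{closed} is preserved by intersections.

\begin{lem}\label{lemstop}
The set $T=\cl(B,O)$ is a stopping set and increases with $\ga$. Furthermore:
\begin{enumerate}
\item[\rm(a)] Each cell of $T\setminus B$ is joined to $B$ by a path in $\Hv\cap O$.
\item[\rm(b)] If $y\in Q_j$, then $T(\ga+y)\subset T(\ga)\cup\Hv_j(\ga+y)$.
\item[\rm(c)] There is a summable $\tilde\psi\ge0$, depending only on $\psi$ and $d$, such that
\[
\sum_{k\in T}\psi(j-k)N_k\le\sum_k\tilde\psi(j-k)t_k\qquad(j\in O\setminus T).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Whether a subset of $A$ satisfies \eqref{closed} depends only on $\ga_A$, so $T$ is a stopping set. A set satisfying \eqref{closed} still does so after points are removed, which gives monotonicity.

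(a) Each $P^*\cap O$ is connected. Hence the union of $B$ and the components of $\Hv\cap O$ meeting $B$ satisfies \eqref{closed}.

(b) The set $T(\ga)\cup(\Hv_j(\ga+y)\cap O)$ satisfies \eqref{closed} for $\ga+y$. Indeed, suppose that the premise holds for $P$. If $P$ contains $j$ or meets $\Hv_j(\ga+y)$, then $P^*\subset\Hv_j(\ga+y)$. Otherwise the premise already holds for $\ga$ and $T(\ga)$.

(c) The cells within distance $2^n$ of $j$ are covered by the dyadic cubes $P$ of side $2^n$ with $j\in P^*$. These lie within distance $2^{n+1}$ of $j$ and satisfy $N(P\cap T)\le t(P)$. Since $\psi(k)\le C\sum_{n\ge0}\psi(2^n)\one_{|k|\le2^n}$, we can take $\tilde\psi(k)=C\sum_{n\ge0}\psi(2^n)\one_{|k|\le2^{n+1}}$.
\end{proof}

\begin{lem}\label{lempeierls}
Let $q=(2e\,3^d)^{-2}$. There is $K_0=K_0(d)\ge1$ with the following property. If all $t_j\ge K_0$ and a point process satisfies
\begin{equation}\label{expmom}
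\Ex e^{N(A)}\le e^{t(A)/2}\quad\text{for all finite }A\subset\Z^d,
\end{equation}
then $\Pb(A\subset\Hv)\le q^{|A|}$ for all finite $A$. Each moment of $\Xi_j$ is bounded in terms of $d$ and $\sup_kt_k$.
\end{lem}

\begin{proof}
Suppose $A\subset\Hv$. For each $j\in A$ select a heavy $P$ with $j\in P^*$, and keep the maximal selected cubes. They are disjoint, each $P^*$ meets $A$, and their total volume $m$ is at least $3^{-d}|A|$. A given such family is heavy with probability at most $e^{-K_0m/2}$. On each scale at most $3^d|A|$ cubes are eligible. Summing over families gives
\[
\Pb(A\subset\Hv)\le e^{-K_03^{-d}|A|/4}\prod_{n\ge0}\big(1+e^{-K_02^{nd}/4}\big)^{3^d|A|}\le q^{|A|}
\]
for large $K_0$. At most $(e3^d)^n$ connected sets of size $n$ contain $j$. So $\Hv_j$ is almost surely finite, and the Cauchy--Schwarz inequality and \eqref{expmom} bound $\Ex\,\Xi_j^p$ by a constant times $1+\sum_nn^p(e3^d\sqrt q)^n$.
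\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thunique}
For every $0<\beta\le1$ and every $z>0$, the potential $\beta\phi$ has exactly one tempered Gibbs measure $\mu$. It is the local limit of $\mu_{z\one_\La}$ as $\La\uparrow\R^d$.
\end{theorem}

\begin{proof}
Let $\mu$ be a tempered Gibbs measure. The Ruelle bound gives $\Ex_\mu e^{N(A)}\le e^{(e-1)\xi|A|}$, so Lemma~\ref{lempeierls} applies with a large constant threshold $t$. Let $T_n=\cl(\{|j|>n\},\Z^d)$, and let $\lambda_n$ be given by \eqref{dlr} with $\lambda\equiv z$ and $T=T_n$. By Lemma~\ref{lemstop}(c),
\[
\lambda_n\le M:=z\exp\Big(t\sum_k\tilde\psi(k)\Big).
\]
Almost surely all components of $\Hv$ are finite. By Lemma~\ref{lemstop}(a), every cell then lies outside $T_n$ for large $n$. Since $\sum_j\psi(j)N_j<\infty$, it follows that $\lambda_n\to z$ pointwise, almost surely.

Let $G$ be bounded and local, and let the bounded sets $\La_n$ increase to $\R^d$. By \eqref{cont} and dominated convergence,
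\[
\Ex_\mu G-\Ex_{z\one_{\La_n}}G=\Ex_\mu\big[\Ex_{\lambda_n}G-\Ex_{z\one_{\La_n}}G\big]\longrightarrow0 .
\]
This determines $\mu$.
\end{proof}

In particular $\mu$ is translation invariant. It is also trivial on tail events, because conditioning on a tail event of positive probability gives another tempered Gibbs measure.

\subsection{Spectral gap and entropy}

Let $\Phi(a)=a\ln a$, $\Ent F=\Ex\Phi(F)-\Phi(\Ex F)$ and $\Theta(a,b)=a\ln(a/b)-a+b$.

\begin{theorem}\label{thgap}
Let $0<\beta\le1$ and $z>0$. Then $\Var_\mu F\le\E(F)$ for all $F\in L^2(\mu)$, and the spectral gap of $L$ equals one. If $F>0$ is bounded and bounded away from zero, then
\begin{equation}\label{wu}
\Ent_\mu F\le\Ex_\mu\int r_z(x,\ga)\,\Theta\big(F(\ga+x),F(\ga)\big)\,dx,
\end{equation}
and $\Ent_\mu(e^{tL}F)\le e^{-t}\Ent_\mu F$.
\end{theorem}

\begin{proof}
We first prove \eqref{wu} for $\mu_\lambda$. For $s\in[0,1]$ and finite $\eta$ put
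\[
Z_s^F(\eta)=\int(Fe^{-\beta U})(\eta+\zeta)\,\Pi_{s\lambda}(d\zeta),\qquad Z_s=Z_s^1,\qquad F_s=Z_s^F/Z_s .
\]
Thus $F_s(\eta)$ is the mean of $F(\eta+\cdot)$ under $\mu_{\lambda'}$, where $\lambda'=s\lambda\prod_{y\in\eta}w(\cdot-y)$. The density of this measure is $\rho_{\lambda'}(x)=s\lambda(x)Z_s(\eta+x)/Z_s(\eta)$. With $Z=Z(\beta,\lambda)$, define
\begin{align*}
J(s)&=\frac1Z\int Z_s(\eta)\Ent_{\lambda'}F(\eta+\cdot)\,\Pi_{(1-s)\lambda}(d\eta)\\
&=\Ex_\lambda\Phi(F)-\frac1Z\int Z_s\Phi(F_s)\,d\Pi_{(1-s)\lambda}.
\end{align*}
Then $J(0)=0$ and $J(1)=\Ent_\lambda F$. Differentiating with the rule $\partial_s\int G\,d\Pi_{s\lambda}=\iint\lambda(x)G(\zeta+x)\,dx\,\Pi_{s\lambda}(d\zeta)$ gives
\[
J'(s)=\frac1Z\iint\lambda(x)Z_s(\eta+x)\,\Theta\big(F_s(\eta+x),F_s(\eta)\big)\,dx\,\Pi_{(1-s)\lambda}(d\eta).
\]
The variational inequality for entropy, together with \eqref{gnz} and \eqref{lap}, shows that for bounded $g$
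\[
\Ent_{\lambda'}F(\eta+\cdot)\ge\int\big[g(x)F_s(\eta+x)-(e^{g(x)}-1)F_s(\eta)\big]\rho_{\lambda'}(x)\,dx .
\]
The choice $e^{g(x)}=F_s(\eta+x)/F_s(\eta)$ yields $J(s)\ge sJ'(s)$. So $J(s)/s$ decreases and $J(1)\le J'(0)$. This is \eqref{wu} for $\mu_\lambda$.

Apply this inequality and \eqref{poin} to $\mu$ conditioned on the exterior of a cube, integrate, and let the cube grow. Backward martingale convergence and tail triviality give \eqref{wu} and the Poincar\'e inequality for $\mu$. Since $\Theta(a,b)\le(a-b)\ln(a/b)$, entropy decay follows from $\frac d{dt}\Ent_\mu(e^{tL}F)=-\E(e^{tL}F,\ln e^{tL}F)$.

Finally let $g$ be real and continuous with compact support. The function $\la g,\ga\ra$ is a limit in the form norm of its truncations, and
\begin{equation}\label{linear}
\Var_\mu\la g,\ga\ra-\E(\la g,\ga\ra)=\iint g(x)g(y)\big[\rho^{(2)}(x,y)-\rho^{(1)}(x)\rho^{(1)}(y)\big]dx\,dy .
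\end{equation}
Replace $g\ne0$ by $g(x)\cos(k\cdot x)$ and let $|k|\to\infty$. By the Riemann--Lebesgue lemma the right side tends to zero, while the energy tends to $\frac12\int g^2\rho^{(1)}>0$. So the gap is at most one.
\end{proof}

By the spectral theorem, the coercivity inequality $\|LF\|^2\ge\E(F)$ of \cite{KKO} now holds on the whole domain of $L$.

\begin{remark}\label{remconv}
Positive definiteness is necessary for a gap of one at all activities. For any superstable regular $\phi$ and small $z$, the tempered Gibbs measure is given by the Mayer expansion \cite{Ru69,Ru70}, so $\rho^{(1)}=z+O(z^2)$ and $\rho^{(2)}(x,y)=z^2e^{-\phi(x-y)}+O(z^3)$ uniformly. If the gap is at least one along a sequence $z\to0$, dividing \eqref{linear} by $z^2$ gives $\iint g(x)g(y)(1-e^{-\phi(x-y)})\,dx\,dy\ge0$.
\end{remark}

\section{Parameter dependence}\label{secpar}

\begin{theorem}\label{thanalytic}
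For all $z_0>0$ and $\beta_0\in(0,1)$ there is $\delta>0$ such that
\[
Z(\beta+\delta\kappa,\lambda e^{\delta h})\ne0
\]
for all $\beta\in[\beta_0,1]$, all activity functions $\lambda\le z_0$, all measurable $h:\R^d\to\C$ with $|h|\le1$, and all $\kappa\in\C$ with $|\kappa|\le1$ and $\re\kappa\ge0$. The pressure
\[
p(\beta,z)=\lim_{n\to\infty}(2n)^{-d}\ln Z(\beta,z\one_{[-n,n)^d})
\]
exists and is holomorphic in a complex neighbourhood of $(0,1]\times(0,\infty)$.
\end{theorem}

We shall show that a bound on the logarithmic gradient of the ratio of the complex to the real partition function improves itself when we condition on a large stopping set. Conditioning raises the activity near that set, so the bound must hold on a family of activities with room for this increase. We allow a fixed increase of the upper bound near each block that has been conditioned on. No block is used twice, and this keeps the family bounded.

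\subsection{A family of activities}

Let $R$ be a large integer. The \emph{blocks} are $B_i=Ri+\{0,\dots,R-1\}^d$, $i\in\Z^d$. For finite $S\subset\Z^d$ put $B_S=\bigcup_{i\in S}B_i$ and
\begin{align*}
n_S(j)&=\sum_{i\in S}(3-|j/R-i|)_+,& a_S(j)&=a_0\vartheta^{n_S(j)},\\
\pi_i(j)&=\psi(R+|j-Ri|),& b_S(j)&=a_S(j)+C_1\bar tR^d\sum_{i\in S}\pi_i(j).
\end{align*}
The constants are
\[
a_0=\max(1,\ln z_0),\qquad\vartheta=1+2\cdot3^dK\sum_k\tilde\psi(k),\qquad\bar t=Ka_0\vartheta^{3\cdot6^d},
\]
and $C_1=3^d6^{d+1}(1+2^{d+1})$, with $K\ge K_0$ to be fixed in a moment.

The function $n_S$ is at most $3\cdot6^d$ and has Lipschitz constant at most $C/R$. Also $R^d\sum_i\pi_i(j)\le C\sum_k\psi(R+|k|)\to0$ as $R\to\infty$. Hence, for any given $K$ and all sufficiently large $R$, we have for all $S$ and $j$
\begin{equation}\label{slow}
\begin{gathered}
b_S(j)\le2a_S(j),\qquad \sum_k\tilde\psi(j-k)a_S(k)\le2a_S(j)\sum_k\tilde\psi(k),\\
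\sum_k\psi(j-k)a_S(k)^2\le2a_S(j)^2\sum_k\psi(k).
\end{gathered}
\end{equation}

Fix a finite union of cells $\La$, and fix $\beta$ and $\kappa$ as in the theorem. Let $\A_S$ consist of the pairs $(\lambda,h)$ of an activity function and a complex measurable function, both vanishing outside $\La\setminus B_S$, such that for all $j$
\[
\lambda\le e^{b_S(j)}\ \text{ and }\ \re h\le b_S(j)\ \text{ on }Q_j,\qquad\|h\|_{L^2(Q_j)}\le b_S(j).
\]
Put $\A=\bigcup_S\A_S$. On $\A_S$, Lemma~\ref{lemform}(a) and \eqref{slow} give $\Ex_\lambda N_j\le C_2a_S(j)$, where $C_2$ does not depend on $K$. We fix $K=\max(K_0,4C_2)$. By \eqref{lap}, condition \eqref{expmom} then holds with the thresholds
\[
t_j=Ka_S(j)\le\bar t .
\]
All activities in $\A$ are bounded by $M=e^{2\bar t}$, which does not depend on $R$. From now on constants may depend on $z_0$. They do not depend on $R,S,\La,\beta,\kappa$ or the pair $(\lambda,h)$.

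\subsection{An exploration preserving the family}

Let $(\lambda,h)\in\A_S$ and $i_0\notin S$. With the thresholds above, define
\[
T_i=\cl(B_i,B_i^*),\qquad l_i=\big\lfloor N(T_i)/(\bar t(3R)^d)\big\rfloor .
\]
Call $i$ \emph{good} if $l_i=0$ and $T_i$ lies within distance $R/2$ of $B_i$, and \emph{bad} otherwise. A good index remains good when points are removed. Set $m_i=0$ if $i$ is good and $m_i=5^d+l_i$ if it is bad.

Start with the list $I_0=\{i\notin S:|i-i_0|\le1\}$ in a fixed order, and process its entries in turn. When $i$ is processed, append the $m_i$ indices nearest to $i$ that are neither in $S$ nor already listed, breaking ties by a fixed rule. These are the \emph{children} of $i$. A finite configuration has finitely many bad indices, so the procedure stops. Let $I$ be the final list and $T=\bigcup_{i\in I}T_i$. Changing $\ga$ outside $T$ changes no step, so $T$ is a stopping set. Define $\lambda^T$ by \eqref{dlr}, and put
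\[
h^T=\one_{\La\setminus(B_S\cup T)}\Big(h-\kappa\sum_{y\in\ga_T}\phi(\cdot-y)\Big).
\]

\begin{lem}\label{lemclosed}
$(\lambda^T,h^T)\in\A_{S\cup I}$.
\end{lem}

\begin{proof}
Both functions vanish on $B_{S\cup I}$. By \eqref{major}, $-\phi\le|f|$ and $\re\kappa\ge0$, it suffices to show for $j\notin T\cup B_S$ that
\begin{equation}\label{field}
\sum_{i\in I}\sum_{k\in T_i}\psi(j-k)N_k\le b_{S\cup I}(j)-b_S(j).
\end{equation}

At most $3^d$ indices $i\in I$ have $j\in B_i^*$. By Lemma~\ref{lemstop}(c) and \eqref{slow}, together they contribute at most $(\vartheta-1)a_S(j)$. If there is such an index, then $n_{S\cup I}(j)\ge n_S(j)+1$. So their contribution is at most $a_{S\cup I}(j)-a_S(j)$.

Consider now $i\in I$ with $j\notin B_i^*$. If $i$ is good, $j$ is at distance more than $R$ from $B_i$, and $T_i$ lies within distance $R/2$. If $i$ is bad, all indices within distance two of $i$ belong to $S\cup I$. Then $j$ is at distance more than $2R$ from $B_i$, and $T_i$ lies within distance $R$. In both cases $|j-k|\ge(R+|j-Ri|)/6$ for $k\in T_i$. The contribution of $i$ is therefore at most
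\[
6^{d+1}\bar t(3R)^d\max(1,m_i)\,\pi_i(j).
\]
The index of the block containing $j$ is not in $S$ and was never listed. Every child $i'$ of $i$ is thus at least as close to $i$ as that index. This gives $R+|j-Ri'|\le2(R+|j-Ri|)$, and hence $\pi_i(j)\le2^{d+1}\pi_{i'}(j)$. Each index has at most one parent, so
\[
\sum_{i\in I}m_i\pi_i(j)\le2^{d+1}\sum_{i\in I}\pi_i(j).
\]
The indices with $j\notin B_i^*$ therefore contribute at most $C_1\bar tR^d\sum_{i\in I}\pi_i(j)$, which proves \eqref{field}.
\end{proof}

Let $\Omega$ be the event that some $i\in I_0$ is bad, and let $\Sigma=|T|+N(T)$.

\begin{lem}\label{lemtail}
For large $R$ we have $\mu_\lambda(\Omega)\le Ce^{-cR}$ and $\Ex_\lambda e^{\Sigma/R^d}\le C$.
\end{lem}

\begin{proof}
We claim that for every finite set $W$ of indices and all integers $k_i\ge0$,
\begin{equation}\label{joint}
\mu_\lambda(m_i=k_i\text{ for all }i\in W)\le\exp\Big(-cR\sum_{i\in W}k_i\Big).
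\end{equation}
Discard the indices with $k_i=0$; we may assume that the others have $k_i\ge5^d$. Split them by their residue modulo $3$ and by whether $k_i>5^d$, and keep the class with the largest sum of the $k_i$. This only changes $c$, and the cubes $B_i^*$ are now disjoint.

If $k_i>5^d$ in this class, then $N(B_i^*)\ge(k_i-5^d)\bar t(3R)^d$ for each $i$. By \eqref{expmom} the probability is at most $\exp(-\sum_i(k_i-5^d-\frac12)\bar t(3R)^d)$. If $k_i=5^d$, then by Lemma~\ref{lemstop}(a) each $\Hv\cap B_i^*$ contains a self-avoiding path of $\lceil R/2\rceil$ cells. By Lemma~\ref{lempeierls} the probability is at most $\prod_i(3R)^d(3^dq)^{R/2}$. Both bounds imply \eqref{joint} for large $R$, and the estimate for $\Omega$ follows.

A run with $|I|=n$ is determined by the successive values of $m_i$, which sum to $n-|I_0|$. There are at most $4^n$ such runs, and by \eqref{joint} each has probability at most $e^{-cR(n-3^d)_+}$. For a given run, $T$ lies in a deterministic set of at most $n(3R)^d$ cells. The Cauchy--Schwarz and Jensen inequalities and \eqref{expmom} give
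\[
\Ex_\lambda e^{\Sigma/R^d}\le\sum_{n\ge1}4^ne^{Cn}e^{-cR(n-3^d)_+/2},
\]
which is bounded for large $R$.
\end{proof}

\subsection{Absence of zeros}

For $0\le s\le1$ and $(\lambda,h)\in\A$ put
\[
Y(\ga)=\la h,\ga\ra-\kappa U(\ga),\qquad G_s(\lambda,h)=\Ex_\lambda e^{sY}.
\]
By stability, $\re Y(\ga)$ is at most $C$ times the number of points of $\ga$. We say that $\mathcal P(s,\eps)$ holds if, for every $(\lambda,h)\in\A$, we have $G_s(\lambda,h)\ne0$ and
\[
|\Cov_\lambda(\la g,\ga\ra,e^{sY})|\le\eps\,|G_s(\lambda,h)|\Big(\int|g|^2\lambda\,dx\Big)^{1/2}
\]
for all complex $g\in L^2(dx)$ supported in a single cell.

Suppose that $\mathcal P(s,\eps)$ holds and $s\le\eps\le1$. Define the distance of two pairs by
\[
\Delta=\sum_j\Big(\|\sqrt\lambda-\sqrt{\lambda'}\|_{L^2(Q_j)}+\|h-h'\|_{L^2(Q_j)}\Big).
\]
Each $\A_S$ is convex in $(\sqrt\lambda,h)$. Along the segment between two of its elements, \eqref{path} gives
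\[
\partial_uG_s=\Cov_{\lambda_u}\big(\la g_u+s(h'-h),\ga\ra,e^{sY}\big)+sG_s\int(h'-h)\rho_{\lambda_u}dx .
\]
Splitting into cells, we find $|\partial_uG_s|\le C\eps\Delta|G_s|$. So for two pairs in the same $\A_S$,
\begin{equation}\label{lip}
G_s(\lambda',h')=e^\tau G_s(\lambda,h)\quad\text{with }|\tau|\le C\eps\Delta .
\end{equation}
Two simple bounds on $\Delta$ will be used. Setting a pair to zero on one cell moves it by at most $C$. Including the fields of $n$ further points, as in $(\lambda^T,h^T)$, moves it by at most $Cn$, provided both activities are at most $M$. The second bound follows from \eqref{major} and $|\sqrt a-\sqrt b|\le\sqrt M\,|\ln a-\ln b|$ for $0<a,b\le M$.

\begin{prop}\label{propboot}
There are $R$ and $0<\delta\le\eps:=R^{-d-1}$, depending only on $d,f,\beta_0,z_0$, such that $\mathcal P(s,\eps)$ implies $\mathcal P(s,\eps/2)$ for every $s\in[0,\delta]$.
\end{prop}

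\begin{proof}
Assume $\mathcal P(s,\eps)$ with $s\le\eps$. Let $(\lambda,h)\in\A_S$, and let $g$ be supported in $Q_{j_0}$ with $\int|g|^2\lambda=1$. Then $j_0\in B_{i_0}$ for some $i_0\notin S$. Run the exploration from $i_0$ and set
\[
X_0=\frac{G_s(\lambda^T,h^T)}{G_s(\lambda,h)},\qquad X=e^{sY(\ga_T)}X_0 .
\]
By \eqref{dlr}, $X$ is the conditional expectation of $e^{sY}/G_s(\lambda,h)$ given $(T,\ga_T)$. Since $j_0\in T$, we have to show that $|\Cov_\lambda(\la g,\ga\ra,X)|\le\eps/2$. Proposition~\ref{propcov} and $\rho_\lambda\le C\lambda$ give
\begin{equation}\label{split}
|\Cov_\lambda(\la g,\ga\ra,X)|\le C\|X-X_0\|_2+C\Big(\sum_j\psi(j-j_0)\int|D_yX_0|^2d\nu_j\Big)^{1/2},
\end{equation}
where $\nu_j(dy,d\ga)=\one_{Q_j}(y)r_\lambda(y,\ga)\,dy\,\mu_\lambda(d\ga)$ and the norms refer to $\mu_\lambda$.

\emph{Size of $X$ and $X_0$.} The pair $(\lambda\one_{T^c},h\one_{T^c})$ belongs to both $\A_S$ and $\A_{S\cup I}$. By Lemma~\ref{lemclosed} we can apply \eqref{lip} twice, passing through this pair, and obtain $|X_0|,|X|\le e^{C\eps\Sigma}$. Since $\eps=R^{-d-1}$, Lemma~\ref{lemtail} shows that $\|e^{C\eps\Sigma}\|_8$ stays bounded as $R\to\infty$, for any fixed $C$.

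\emph{The first term of \eqref{split}.} Outside $\Omega$, the set $T$ lies in a fixed set of $(5R)^d$ cells. Corollary~\ref{corlap} and $\phi\in L^1$ give $\Ex_\lambda[\one_{\Omega^c}|Y(\ga_T)|]\le CR^d$. Moreover
\[
|X-X_0|\le2\min(1,s|Y(\ga_T)|)\,e^{C\eps\Sigma}.
\]
Using $\min(1,a)^4\le a$ outside $\Omega$, and Lemma~\ref{lemtail} on $\Omega$, we get from H\"older's inequality
\begin{equation}\label{first}
\|X-X_0\|_2\le C(sR^d)^{1/4}+Ce^{-cR}.
\end{equation}

\emph{The second term of \eqref{split}.} By \eqref{gnz} and Corollary~\ref{corlap}, for $F\ge0$,
\begin{equation}\label{camp}
\int\big(F(\ga)+F(\ga+y)\big)\,d\nu_j=\Ex_\lambda\Big[F\Big(\int_{Q_j}r_\lambda\,dy+N_j\Big)\Big]\le C\|F\|_2 .
\end{equation}
Thus $X_0(\ga)$ and $X_0(\ga+y)$ are bounded in $L^4(\nu_j)$, and the set $\{\ga+y\in\Omega\}$ contributes at most $Ce^{-cR}$ to $\int|D_yX_0|^2d\nu_j$.

If $\ga+y\notin\Omega$, then also $\ga\notin\Omega$. Both explorations end with $I=I_0$, so both resulting pairs lie in $\A_{S\cup I_0}$. Let $\Delta(y,\ga)$ be their distance, and put $\Delta(y,\ga)=0$ if $\ga+y\in\Omega$. By \eqref{lip},
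\[
|D_yX_0|\le C\eps\,\Delta(y,\ga)\max\big(|X_0(\ga)|,|X_0(\ga+y)|\big)\qquad(\ga+y\notin\Omega).
\]
Hence
\[
\int|D_yX_0|^2d\nu_j\le Ce^{-cR}+C\eps^2\|\Delta\|_{L^4(\nu_j)}^2 .
\]
Lemma~\ref{lemstop}(b) gives $\Delta(y,\ga)\le C\,\Xi_j(\ga+y)$. By Lemma~\ref{lempeierls} and \eqref{camp}, $\|\Delta\|_{L^4(\nu_j)}\le C$ for all $j$.

Now let $|j-j_0|\le R/4$. If $\Xi_j(\ga+y)\le R/4$, then $\Hv_j(\ga+y)\subset B_{i_0}^*\subset T(\ga)\cup B_S$. Any cells that $y$ adds to $T$ then lie in $B_S$, where the pairs vanish and there are no particles. The two pairs differ only by the field of $y$ outside $B_{i_0}^*$, so $\Delta\le C\sum_{|k|>R/2}\psi(k)$. If $\Xi_j(\ga+y)>R/4$, then $\Delta\le C\,\Xi_j(\ga+y)^2/R$. Therefore
\[
\|\Delta\|_{L^4(\nu_j)}\le C\sum_{|k|>R/2}\psi(k)+C/R\qquad(|j-j_0|\le R/4).
\]

Inserting these bounds and \eqref{first} into \eqref{split}, we arrive at
\[
|\Cov_\lambda(\la g,\ga\ra,X)|\le C(sR^d)^{1/4}+Ce^{-cR}+C\eps\Big(\frac1R+\sum_{|k|>R/4}\psi(k)\Big)^{1/2}.
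\]
Choose $R$ so that the last two terms add up to at most $\eps/4$. Then choose $\delta\le\eps$ so that the first is at most $\eps/4$ for $s\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thanalytic}]
For fixed $\La$, the argument leading to \eqref{first} shows that
\[
\|e^{sY}-e^{s'Y}\|_2\le C_\La|s-s'|^{1/4}\qquad(s,s'\in[0,1])
\]
uniformly on $\A$. Suppose $\mathcal P(s,\eps)$ holds with $s\le\delta$. Comparing with the pair $(0,0)$ in \eqref{lip} gives $|G_s|\ge c_\La$ on $\A$, and Proposition~\ref{propboot} gives $\mathcal P(s,\eps/2)$. Hence $\mathcal P(s',\eps)$ holds whenever $|s'-s|$ is smaller than a positive number independent of $s$. As $\mathcal P(0,\eps)$ is trivial, finitely many steps lead to $\mathcal P(\delta,\eps)$.

For $\lambda,h$ as in the theorem, choose $\La$ containing the support of $\lambda$. Then $(\lambda,h\one_\La)\in\A_\emptyset$ and
\[
Z(\beta+\delta\kappa,\lambda e^{\delta h})=Z(\beta,\lambda)\,G_\delta(\lambda,h\one_\La)\ne0 .
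\]

The finite volume pressures are therefore holomorphic on the convex domain
\[
\{\re\beta>\beta_0,\ \operatorname{dist}(\beta,[\beta_0,1])<\delta\}\times\{0<|z|<z_0,\ |\arg z|<\delta\}.
\]
By stability their real parts are uniformly bounded above. They converge at the real points with $\beta\le1$. Indeed,
\[
\ln Z(\beta,z\one_\La)=\int_0^z\sum_{j\in\La}\Ex_{u\one_\La}N_j\,\frac{du}u,\qquad\Ex_{u\one_\La}N_j\le Cu,
\]
and by \eqref{cont} the summand tends to a limit depending only on $\beta$ and $u$ as the distance from $j$ to $\La^c$ grows. By the theorems of Montel and Vitali, the pressures converge locally uniformly on the whole domain. Since $\beta_0$ and $z_0$ are arbitrary, the theorem follows.
\end{proof}

\subsection{Examples}

Let $\|x\|$ be the Euclidean norm. Theorems~\ref{thunique}, \ref{thgap} and \ref{thanalytic} apply to the following functions, of the kind listed in \cite{KKO}.
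\begin{center}
\begin{tabular}{l|l|l}
$f(x)$&Parameters&The potential $-\ln(1-f)$\\ \hline
$e^{-\|x\|^2}\cos(a\cdot x)$&$a\in\R^d\setminus\{0\}$&has an attractive part\\
$e^{-\|x\|^2}\sin(a\|x\|)/(a\|x\|)$&$d=3$, $a>0$&is radial, has an attractive part\\
$(1+\|x\|^2)^{-\alpha}$&$\alpha>d/2$&is repulsive, has a power tail
\end{tabular}
\end{center}
Each of them violates one of the two additional hypotheses of \cite{G+}.

\subsection{Non-negative potentials below the spectral threshold}\label{secpos}

For $\phi\ge0$ no exploration is needed, and $\hat f$ may have a negative part. With $\hat f(k)=\int e^{ik\cdot x}f(x)dx$, the spectral threshold of \cite{G+} is $z_*=1/\sup_k(-\hat f(k))\in(0,\infty]$.

\begin{theorem}
Let $\phi:\R^d\to[0,\infty]$ be even and measurable, and let $f=1-e^{-\phi}$ be regular. Then the Gibbs measure is unique for $0<z<z_*$, and the pressure is analytic on $(0,z_*)$.
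\end{theorem}

\begin{proof}
Take $\beta=1$, fix $z_0<z_*$, and consider only activities $\lambda\le z_0$. Then $r_\lambda\le\lambda$. This gives the Ruelle bound and the moment bounds of Corollary~\ref{corlap}. Split the double integral in \eqref{coer}, with $\theta=\chi_\ell^2$, as before. By Plancherel's theorem for the first part and $r_\lambda\le z_0$ for both, it is at least
\[
-(z_0/z_*+Cz_0\eta_\ell)\,\E_\lambda^\theta(F).
\]
For large $\ell$ the bracket is less than one, so \eqref{cov} and \eqref{cont} hold. Since $\lambda^T\le\lambda$, the proof of Theorem~\ref{thunique} applies with $T_n=\{|j|>n\}$.

For analyticity put $Y=\la h,\ga\ra$, and let $\A$ consist of the pairs supported in $\La$ with $\lambda\le z_0$ and $|h|\le1$. Use the deterministic set $T=B_{i_0}^*$, with $h^T=h\one_{T^c}$, $\Omega=\emptyset$ and $\Xi_j=1$. The family $\A$ is preserved, and $\Ex_\lambda e^{\Sigma/R^d}\le C$. The field of a point $y$ changes $\sqrt\lambda$ by at most $\sqrt{z_0}\,f(\cdot-y)$, which gives the same bounds on $\Delta$ as before. With these substitutions the proofs of Proposition~\ref{propboot} and Theorem~\ref{thanalytic}, at fixed $\beta$, are unchanged.
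\end{proof}

\begin{thebibliography}{99}\small

\bibitem{A+} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong, Entropic independence I: modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models, arXiv:2106.04105.

\bibitem{BCC} L.~Bertini, N.~Cancrini and F.~Cesi, The spectral gap for a Glauber-type dynamics in a continuous gas, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002), 91--108.

\bibitem{BCPP} A.-S.~Boudou, P.~Caputo, P.~Dai~Pra and G.~Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, \emph{J. Funct. Anal.} 232 (2006), 222--258.

\bibitem{CE} Y.~Chen and R.~Eldan, Localization schemes: a framework for proving mixing bounds for Markov chains, arXiv:2203.04163.

\bibitem{CW} Z.~Chen and S.~Wang, High-dimensional ultra-log-concave distributions, arXiv:2609.23994.

\bibitem{CT} J.-M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.

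\bibitem{DP} P.~Dai~Pra and G.~Posta, Entropy decay for interacting systems via the Bochner--Bakry--\'Emery approach, arXiv:1205.4599.

\bibitem{DS} R.~L.~Dobrushin and S.~B.~Shlosman, Completely analytical Gibbs fields, in \emph{Statistical Physics and Dynamical Systems}, Birkh\"auser, 1985, 371--403.

\bibitem{G+} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps, arXiv:2606.28009.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand, On the correlation for Kac-like models in the convex case, \emph{J. Stat. Phys.} 74 (1994), 349--409.

\bibitem{KKO} Yu.~Kondratiev, T.~Kuna and N.~Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, \emph{Electron. J. Probab.} 18 (2013). We refer to the arXiv version of March 2011.

\bibitem{KL} Yu.~Kondratiev and E.~Lytvynov, Glauber dynamics of continuous particle systems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41 (2005), 685--702.

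\bibitem{NZ} X.~X.~Nguyen and H.~Zessin, Integral and differential characterizations of the Gibbs process, \emph{Math. Nachr.} 88 (1979), 105--115.

\bibitem{Ru69} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Ru70} D.~Ruelle, Superstable interactions in classical statistical mechanics, \emph{Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{SS} S.~Shao and K.~Shi, Coupling independence implies zero-freeness, arXiv:2610.12456.

\bibitem{Wit} \emph{Witten Laplacian method for Gibbs point processes: exponential decay of correlations}, preprint, arXiv:2612.28431.

\bibitem{Wu} L.~Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, \emph{Probab. Theory Related Fields} 118 (2000), 427--438.

\end{thebibliography}

\end{document}
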